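\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Main Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}
\newtheorem*{problem*}{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PR}{\operatorname{Re}}
\newcommand{\EL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title[Property $(C)$ and the Riesz functional calculus]{Dunford's property $(C)$ and \\ the Riesz functional calculus}
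\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the problem of whether Dunford's property $(C)$ passes from $f(T)$ back to $T$, when $f$ is holomorphic and non-constant on each component of an open set $U\supseteq\sigma(T)$. The answer is negative: the implication holds for all operators with spectrum in $U$ if and only if $f$ is injective on each component of $U$. More generally, we give a necessary and sufficient geometric condition for operators with spectrum in any prescribed set whose components are path connected. The counterexamples act on Hilbert space and may have real spectrum. We also determine all the sets of the form $\{n\geq 1: T^n \text{ has property } (C)\}$.
\end{abstract}

\maketitle

\section{Introduction}

The spectral mapping theorem for the Riesz functional calculus asserts that $\sigma(f(T))=f(\sigma(T))$. Here $T$ belongs to the algebra $\EL(X)$ of bounded operators on a complex Banach space $X$, the function $f$ is holomorphic on an open set $U\supseteq\sigma(T)$, and
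$$
f(T)=\frac{1}{2\pi i}\int_\Gamma f(z)(zI-T)^{-1}\,dz
$$
for a cycle $\Gamma$ surrounding $\sigma(T)$ in $U$. Since the work of Colojoar\u{a} and Foia\c{s} \cite{CF}, one of the basic tasks of local spectral theory has been to decide which finer spectral properties are shared by $T$ and $f(T)$. A constant function retains no information about $T$, so \emph{throughout the paper $f$ is assumed to be non-constant on every component of $U$}.

\smallskip

Let us fix the terminology. Given $x\in X$, the \emph{local resolvent set} $\rho_T(x)$ is the union of the open sets on which the equation $(zI-T)g(z)=x$ has a holomorphic $X$-valued solution $g$. The \emph{local spectrum} is $\sigma_T(x)=\C\setminus\rho_T(x)$. If these solutions are always unique, $T$ has the \emph{single valued extension property} (SVEP), and they glue together to the \emph{local resolvent function} $x_T$. The \emph{spectral subspaces} of $T$ are the linear manifolds
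$$
X_T(F)=\{x\in X:\sigma_T(x)\subseteq F\},\qquad F\subseteq\C,
$$
and $T$ has \emph{property $(C)$} if $X_T(F)$ is closed for every closed set $F$. This condition comes from Dunford's characterization of spectral operators \cite{DS}. It is implied by Bishop's property $(\beta)$, in particular by decomposability, and it implies the SVEP.

\smallskip

Each of these four properties passes from $T$ to $f(T)$. Three of them, namely the SVEP, property $(\beta)$ and decomposability, also pass from $f(T)$ to $T$ (see \cite[Theorems 3.3.6 and 3.3.9]{LN}). The remaining implication is left open in the monographs of Laursen and Neumann \cite[Section 3.3]{LN} and Aiena \cite[Chapter 2]{Aiena}, and we know of no later solution.

\begin{problem*}
If $f(T)$ has property $(C)$, must $T$ have property $(C)$?
\end{problem*}

We show that the answer is negative and identify the obstruction, which is geometric. By a \emph{continuum} we mean a non-empty compact connected subset of $\C$. It is \emph{non-degenerate} if it has more than one point.

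\begin{definition*}
The function $f$ \textbf{folds} a set $K\subseteq U$ if some connected component of $K$ contains two disjoint non-degenerate continua $C_1$ and $C_2$ with $f(C_1)=f(C_2)$.
\end{definition*}

For instance, $z^2$ folds $[-1,1]$. It folds neither $[-2,-1]\cup[1,2]$ nor the closed upper half of the unit circle, although it is injective on neither of them.

\begin{theorem*}
Let $K$ be a subset of $U$.
\begin{enumerate}
\item[\rm (a)] Assume that $f$ does not fold $K$. If $T$ is a Banach space operator with $\sigma(T)\subseteq K$ and $f(T)$ has property $(C)$, then $T$ has property $(C)$.
\item[\rm (b)] Assume that $f$ folds $K$ and that the components of $K$ are path connected. Then there is an operator $T$ on a separable Hilbert space, with $\sigma(T)\subseteq K$, such that $f(T)$ has property $(C)$ and $T$ does not.
\end{enumerate}
\end{theorem*}

In our counterexamples, $f(T)$ has property $(C)$ because every non-zero vector has the whole spectrum as its local spectrum. Operators with such \emph{fat local spectra} were studied by Williams \cite{Williams}. The closest earlier results are the example of Miller and Miller \cite{MM} separating $(C)$ from $(\beta)$, and the analysis of property $(C)$ for weighted shifts in \cite[Section 1.6]{LN} and \cite{MMN}. Weighted shifts already give a first counterexample. To treat arbitrary sets, which may have empty interior, we use two further classical ideas. One is Bernstein's principle that very fast approximation by analytic functions forces quasi-analyticity \cite{Bernstein}. The other is that a direct sum of mutually similar operators may have a larger spectrum than its summands, a phenomenon familiar from the theory of quasi-similarity (see \cite{Hoover}).

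\smallskip

Part (a) is proved in Section \ref{sec 2}, by cutting the closure of a spectral subspace with Riesz idempotents. In Section \ref{sec 3} we attach to any non-degenerate continua $F\subseteq L$ a Hilbert space operator $T$ with spectrum $L$ such that $f(T)$ has property $(C)$ exactly when $f(F)=f(L)$. In Section \ref{sec 4} we deduce part (b) and describe which powers of an operator can have property $(C)$.

\section{Riesz idempotents on spectral subspaces}\label{sec 2}

In this section we show that property $(C)$ can fail to pass from $f(T)$ to $T$ only if $f$ folds $\sigma(T)$. We shall use the following standard facts, where $T\in\EL(X)$ and $F\subseteq\C$ is closed.

\begin{enumerate}
\item[(F1)] The manifold $X_T(F)$ is invariant under every operator commuting with $T$, and $(\mu I-T)X_T(F)=X_T(F)$ for $\mu\notin F$. If $T$ has the SVEP and $x\in X_T(F)$, then $x_T(z)\in X_T(F)$ for all $z\notin F$ \cite[Lemma 1.2.14 and Proposition 1.2.16]{LN}.
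\item[(F2)] Property $(C)$ implies the SVEP. If $T$ has the SVEP and $X_T(F)$ is closed, then $\sigma(T|_{X_T(F)})\subseteq F$ \cite[Propositions 1.2.19 and 1.2.20]{LN}.
\item[(F3)] Let $\sigma(T)\subseteq U$. Then $T$ has the SVEP if and only if $f(T)$ does, and in that case $\sigma_{f(T)}(x)=f(\sigma_T(x))$ for all $x\in X$. If $T$ has property $(C)$, so does $f(T)$ \cite[Theorems 3.3.6, 3.3.8 and 3.3.9]{LN}.
\end{enumerate}

We also need a consequence of the boundary bumping theorem \cite[Corollary 5.5]{Nadler}.

\begin{enumerate}
\item[(F4)] Every non-empty relatively open subset of a non-degenerate continuum contains a non-degenerate continuum. In particular, it is infinite.
\end{enumerate}

\begin{theorem}\label{thm cut}
Let $T\in\EL(X)$ with $\sigma(T)\subseteq U$. Assume that $f(T)$ has property $(C)$ and $T$ does not. Then there are a continuum $C\subseteq\sigma(T)$ and a closed set $E\subsetneq C$ such that $f(E)=f(C)$.
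\end{theorem}

\begin{proof}
By (F2) and (F3), $T$ has the SVEP. Choose a closed set $F$ such that $X_T(F)$ is not closed, and put
$$
Y=\overline{X_T(F)},\qquad L=\sigma(T|_Y).
$$
By (F1), $Y$ is invariant under the resolvents of $T$, so $L\subseteq\sigma(T)$. If $L$ were contained in $F$, we would have $Y\subseteq X_T(L)\subseteq X_T(F)$, contrary to the choice of $F$. Hence some component $C$ of $L$ is not contained in $F$. We will show that $E=F\cap C$ has the required property.

\smallskip

Let $\Delta$ be a relatively open and closed subset of $L$ containing $C$. We claim that
\begin{equation}\label{eq clopen}
f(\Delta)=f(F\cap\Delta).
\end{equation}
Let $P\in\EL(Y)$ be the Riesz idempotent of $T|_Y$ associated with $\Delta$, so that $\sigma(T|_{PY})=\Delta$. If $x\in X_T(F)$, then $x_T(z)\in Y$ for $z\notin F$ by (F1), and
$$
(zI-T)Px_T(z)=Px,\qquad z\in\C\setminus F.
$$
Thus $\sigma_T(Px)\subseteq F$. Since also $\sigma_T(Px)\subseteq\sigma(T|_{PY})=\Delta$, we obtain
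\begin{equation}\label{eq inclusion}
PX_T(F)\subseteq X_T(F\cap\Delta).
\end{equation}

Consider the compact set $G=\sigma(T)\cap f^{-1}(f(F\cap\Delta))$, which contains $F\cap\Delta$. By (F3),
$$
X_T(G)=X_{f(T)}(f(F\cap\Delta)),
$$
and this manifold is closed because $f(T)$ has property $(C)$. As $PX_T(F)$ is dense in $PY$, it follows from \eqref{eq inclusion} that $PY\subseteq X_T(G)$.

Suppose that there is a point $\mu\in\Delta\setminus G$. By (F2), $\mu I-T$ is bounded below on $X_T(G)$, and hence on $PY$. Moreover $\mu\notin F$, since $F\cap\Delta\subseteq G$. So (F1) gives
$$
(\mu I-T)PY\supseteq P(\mu I-T)X_T(F)=PX_T(F),
$$
which is dense in $PY$. Therefore $\mu I-T$ is invertible on $PY$, contradicting $\mu\in\Delta$. Hence $\Delta\subseteq G$, which proves \eqref{eq clopen}.

\smallskip

Finally, the sets $\Delta$ considered above are stable under finite intersections. Their intersection is $C$, because components and quasi-components of a compact Hausdorff space coincide. Given $w\in f(C)$, the compact sets $F\cap\Delta\cap f^{-1}(w)$ are non-empty by \eqref{eq clopen}, so they have a common point. This point lies in $F\cap C$, whence $w\in f(E)$.
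\end{proof}

The next proposition turns the conclusion of Theorem \ref{thm cut} into a fold.

\begin{proposition}\label{prop fold}
Let $C\subseteq U$ be a continuum and $E\subsetneq C$ a closed set with $f(E)=f(C)$. Then $f$ folds $C$.
\end{proposition}

\begin{proof}
Both $E$ and $C\setminus E$ are non-empty, so $C$ is non-degenerate and $C\setminus E$ is infinite by (F4). On the compact set $C$, the function $f$ has finitely many critical points and takes each value finitely many times. Hence there is $b_0\in C\setminus E$ such that $f'$ has no zero in $C\cap f^{-1}(f(b_0))$. Let $b_1,\ldots,b_k$ be the points of $E$ at which $f$ takes the value $f(b_0)$.

By the inverse function theorem and the compactness of $E$, there are an open disc $V$ centered at $f(b_0)$ and pairwise disjoint open neighborhoods $V_j$ of $b_j$, $0\leq j\leq k$, each mapped conformally onto $V$ by $f$, such that
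$$
V_0\cap E=\varnothing,\qquad E\cap f^{-1}(V)\subseteq V_1\cup\cdots\cup V_k.
$$
Let $\varphi_j:V_0\to V_j$ be the conformal map with $f\circ\varphi_j=f$. Since $f(C)=f(E)$, the set $C\cap V_0$ is the union of the relatively closed sets
$$
B_j=\{z\in C\cap V_0:\varphi_j(z)\in E\},\qquad 1\leq j\leq k.
$$
One of them, say $B_j$, has non-empty interior relative to $C$. By (F4) it contains a non-degenerate continuum $C_1$. Then $C_2=\varphi_j(C_1)$ is a non-degenerate continuum contained in $E$, it is disjoint from $C_1$, and $f(C_2)=f(C_1)$.
\end{proof}

\begin{proof}[Proof of part {\rm (a)} of the Main Theorem]
If $T$ failed to have property $(C)$, then by Theorem \ref{thm cut} and Proposition \ref{prop fold} the function $f$ would fold a continuum $C\subseteq\sigma(T)\subseteq K$. Since $C$ lies in a single component of $K$, it would fold $K$.
\end{proof}

\section{Quasi-analytic classes and prescribed local spectra}\label{sec 3}

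We turn to the construction of counterexamples. They rest on the following observation.

\begin{proposition}\label{prop criterion}
Let $X\neq\{0\}$ and let $T\in\EL(X)$ have the SVEP and spectrum in $U$. Assume that there is a compact set $F$ such that
\begin{equation}\label{eq core}
F\subseteq\sigma_T(x)\ \text{ for every } x\neq0,\qquad\text{and}\qquad \overline{X_T(F)}=X.
\end{equation}
Then $f(T)$ has property $(C)$ if and only if $f(F)=f(\sigma(T))$. In particular, $T$ has property $(C)$ if and only if $F=\sigma(T)$.
\end{proposition}

\begin{proof}
Note that $F\subseteq\sigma(T)$. If $f(F)=f(\sigma(T))$, then (F3) gives $\sigma_{f(T)}(x)=\sigma(f(T))$ for every $x\neq0$. So every spectral subspace of $f(T)$ is either $\{0\}$ or $X$.

Conversely, assume that $f(T)$ has property $(C)$. The closed subspace $X_{f(T)}(f(F))$ contains $X_T(F)$ by (F3), so it equals $X$. By (F2), $f(\sigma(T))=\sigma(f(T))\subseteq f(F)$.
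\end{proof}

\subsection{A first example: a function of a weighted shift}
When $F$ is an annulus, \eqref{eq core} can be achieved with a bilateral weighted shift, realized as usual on a space of Laurent series \cite{Shields}.

\begin{example}\label{example shift}
\emph{There is a Hilbert space contraction $T$ without property $(C)$ such that $T^n$ has property $(C)$ for every $n\geq2$.}

\smallskip

For $j\geq1$, put $w_j=1/m$ if $j=2^m$ with $m\geq1$, and $w_j=1/4$ otherwise. Let $\omega_k=1$ for $k\geq0$ and $\omega_{-k}=(w_1\cdots w_k)^{-1}$ for $k\geq1$. Then $\omega_{-k}^{1/k}\to4$, so the elements of
$$
H=\Big\{u=\sum_{k\in\Z}c_kz^k:\ \norm{u}^2=\sum_{k\in\Z}|c_k|^2\omega_k^2<\infty\Big\}
$$
are holomorphic in the interior of $F=\{z:1/4\leq|z|\leq1\}$. Let $S$ be multiplication by $z$ on $H$. It has no eigenvalues, so it has the SVEP. Since $w_j\leq1$ and $\inf_jw_j=0$, it is a contraction and $0\in\sigma(S)$.

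If $\rho_S(u)$ meets $F$, it contains an open disc $V\subseteq F$. For $\lambda\in V$ we have $u\in(\lambda I-S)H$, so $u(\lambda)=0$, and therefore $u=0$. On the other hand, the series $-\sum_{j\geq0}\lambda^jz^{k-j-1}$ converges in $H$ for $|\lambda|<1/4$, and $\lambda I-S$ maps its sum to $z^k$. Thus $z^k\in H_S(F)$ for all $k\in\Z$, and $S$ satisfies \eqref{eq core}.

Let $\varphi(z)=(2z+1)/(z+2)$, an automorphism of the unit disc $\D$. By von Neumann's inequality, $T=\varphi(S)$ is a contraction. The set $\varphi(F)$ is obtained by removing from $\overline{\D}$ the open disc with diameter $(2/7,2/3)$. It omits the point $\varphi(0)\in\varphi(\sigma(S))$. However, it contains the closed left half of $\overline{\D}$, which $z^n$ maps onto $\overline{\D}$ for every $n\geq2$. The assertion follows from Proposition \ref{prop criterion}, applied to $S$ and the functions $\varphi(z)^n$, $n\geq 1$.
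\end{example}

\subsection{Arbitrary pairs of continua}
If $F$ has no interior, the space of holomorphic functions in Example \ref{example shift} must be replaced by a quasi-analytic class. For a bounded open set $\Omega$, we write $A^2(\Omega)$ for the Bergman space of square integrable holomorphic functions on $\Omega$. Its unit ball is a normal family.

\begin{proposition}\label{prop quasianalytic}
Let $F$ be a non-degenerate continuum, let $\varepsilon>0$, and put $\Omega_n=\{z:\dist(z,F)<\varepsilon/n\}$ for $n\geq1$. There is a separable Hilbert space $\HH$ of continuous functions on $F$ with the following properties.
\begin{enumerate}
\item[\rm (i)] The inclusion $\HH\to C(F)$ is bounded, and restriction to $F$ maps each $A^2(\Omega_n)$ boundedly into $\HH$.
\item[\rm (ii)] Multiplication by $z$ defines an operator $M$ on $\HH$ with $\sigma(M)\subseteq F$ and $\norm{M}\leq\max_F|z|+\varepsilon$.
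\item[\rm (iii)] If $u\in\HH$ vanishes on a non-empty relatively open subset of $F$, then $u=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sets $\Omega_n$ are connected and decrease to $F$. Fix $c_n>0$ such that $\sup_F|g|\leq c_n\norm{g}_{A^2(\Omega_n)}$ for all $g\in A^2(\Omega_n)$. Let $(D_j)_{j\geq1}$ be a base of non-empty relatively open subsets of $F$.

For each $n$ there is $\eta_n\in(0,1/n]$ such that, for every $g$ in the unit ball of $A^2(\Omega_n)$ and every $j\leq n$,
\begin{equation}\label{eq propagation}
\sup_{D_j}|g|\leq\eta_n\quad\Longrightarrow\quad\sup_F|g|\leq\frac1n.
\end{equation}
Indeed, otherwise there would be $j\leq n$ and a sequence $(g_i)$ in that ball with $\sup_{D_j}|g_i|\to0$ and $\sup_F|g_i|>1/n$. A subsequence converges locally uniformly on $\Omega_n$, and its limit vanishes on $D_j$ but not on all of $F$. By (F4), $D_j$ is an infinite subset of the compact set $F\subseteq\Omega_n$, so this contradicts the identity theorem.

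\smallskip

Put $a_k=2^{-k}\min\{1,\eta_1/c_k,\ldots,\eta_k/c_k\}$. Then
\begin{equation}\label{eq weights}
\sum_{k\geq1}a_k\leq1,\qquad \sum_{k>n}a_kc_k\leq\eta_n\quad(n\geq1).
\end{equation}
Consequently, the operator
$$
R:\bigoplus_{k\geq1}A^2(\Omega_k)\to C(F),\qquad R(g_1,g_2,\ldots)=\sum_{k\geq1}a_kg_k|_F,
$$
defined on the Hilbert direct sum, is bounded. Let $\HH$ be its range, with the quotient norm. This is a separable Hilbert space which satisfies (i).

\smallskip

Multiplication by $z$ has norm at most $\max_F|z|+\varepsilon$ on each $A^2(\Omega_k)$, and hence on $\HH$. Let $\lambda\notin F$ and choose $n$ with $\lambda\notin\overline{\Omega_n}$. Given $u=R(g_1,g_2,\ldots)$, define
$$
h_k=0\ \ (k<n),\qquad h_n=\frac{1}{a_n(z-\lambda)}\sum_{k\leq n}a_kg_k|_{\Omega_n},\qquad h_k=\frac{g_k}{z-\lambda}\ \ (k>n).
$$
The sequence $(h_k)$ belongs to the direct sum, and $R$ maps it to $u/(z-\lambda)$. Thus $M-\lambda I$ is onto. It is clearly injective, so (ii) holds.

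\smallskip

To prove (iii), suppose that $u=R(g_1,g_2,\ldots)$ vanishes on $D_j$. We may assume that $(g_k)$ has norm at most one. For $n\geq j$, let $s_n=\sum_{k\leq n}a_kg_k|_{\Omega_n}$. By \eqref{eq weights},
$$
\norm{s_n}_{A^2(\Omega_n)}\leq1,\qquad\sup_F|u-s_n|\leq\eta_n.
$$
In particular $\sup_{D_j}|s_n|\leq\eta_n$, and \eqref{eq propagation} yields $\sup_F|u|\leq1/n+\eta_n\leq2/n$. Letting $n\to\infty$, we get $u=0$.
\end{proof}

We now enlarge the spectrum from $F$ to any continuum containing it, while keeping \eqref{eq core}.

\begin{theorem}\label{thm realization}
Let $F\subseteq L$ be non-degenerate continua and let $\varepsilon>0$. There is an operator $T$ without eigenvalues on a separable Hilbert space $H$ such that
\begin{enumerate}
\item[\rm (i)] $F\subseteq\sigma_T(x)$ for every non-zero $x\in H$;
\item[\rm (ii)] $H_T(F)$ is dense in $H$;
\item[\rm (iii)] $\sigma(T)=L$ and $\norm{T}\leq\max_L|z|+\varepsilon$.
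\end{enumerate}
Consequently, if $L\subseteq U$, then $f(T)$ has property $(C)$ if and only if $f(F)=f(L)$.
\end{theorem}

\begin{proof}
Let $\HH$ and $M$ be as in Proposition \ref{prop quasianalytic}. For $m\geq1$, the open set $W_m=\{z:\dist(z,L)<\varepsilon/m\}$ is connected and contains $\Omega_m$, so restriction maps $A^2(W_m)$ boundedly into $\HH$. For $\delta>0$ and $u\in\HH$, define
\begin{equation}\label{eq norm}
\norm{u}_{m,\delta}^2=\inf\big\{\norm{h}_{\HH}^2+\delta^2\norm{g}_{A^2(W_m)}^2:\ u=h+g|_F\big\}.
\end{equation}
This is the quotient norm given by a bounded surjection from a Hilbert space onto $\HH$. Hence it is a Hilbert space norm equivalent to that of $\HH$. Multiplying both $h$ and $g$ in \eqref{eq norm} by $z$, or by $(z-\lambda)^{-1}$, we see that the associated operator norms satisfy
\begin{equation}\label{eq bound M}
\norm{M}_{m,\delta}\leq\max_L|z|+\varepsilon
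\end{equation}
and
\begin{equation}\label{eq bound resolvent}
\norm{(M-\lambda I)^{-1}}_{m,\delta}\leq\max\Big\{\norm{(M-\lambda I)^{-1}}_{\EL(\HH)},\frac1{\dist(\lambda,W_m)}\Big\}
\end{equation}
for $\lambda\notin\overline{W_m}$. In contrast, we claim that for each fixed $m$,
\begin{equation}\label{eq blow up}
\lim_{\delta\to0}\norm{(M-\lambda I)^{-1}}_{m,\delta}=\infty,\qquad\lambda\in L\setminus F.
\end{equation}

Suppose that these norms stay bounded along a sequence $\delta_i\to0$. The constant function $1$ satisfies $\norm{1}_{m,\delta}\leq\delta\norm{1}_{A^2(W_m)}$, so $\norm{(z-\lambda)^{-1}}_{m,\delta_i}=O(\delta_i)$. By \eqref{eq norm}, we can write
$$
\frac1{z-\lambda}=h_i+g_i|_F,\qquad\norm{h_i}_{\HH}=O(\delta_i),\qquad\norm{g_i}_{A^2(W_m)}=O(1).
$$
Then $h_i\to0$ uniformly on $F$, and a subsequence of $(g_i)$ converges locally uniformly on $W_m$ to a holomorphic function $g$. It follows that $(z-\lambda)g(z)=1$ on $F$, and therefore on all of $W_m$. This is impossible because $\lambda\in W_m$, and \eqref{eq blow up} is proved.

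\smallskip

Let $\Lambda_1\subseteq\Lambda_2\subseteq\cdots$ be finite subsets of $L\setminus F$ whose union is dense in $L\setminus F$ (they are empty if $L=F$). By \eqref{eq blow up}, we may choose $\delta_m>0$ such that
\begin{equation}\label{eq choice}
\norm{(M-\lambda I)^{-1}}_{m,\delta_m}\geq m,\qquad\lambda\in\Lambda_m.
\end{equation}
Define
$$
H=\bigoplus_{m\geq1}\big(\HH,\norm{\cdot}_{m,\delta_m}\big),\qquad T=\bigoplus_{m\geq1}M.
$$
The bound on $\norm{T}$ follows from \eqref{eq bound M}. Since $F$ has no isolated points, $M$ has no eigenvalues. So neither does $T$, and in particular $T$ has the SVEP.

\smallskip

Let $x=(u_m)\in H$ and suppose that the relatively open set $D=F\cap\rho_T(x)$ is non-empty. For $\lambda\in D$ we have $x\in(\lambda I-T)H$, so $u_m(\lambda)=0$ for every $m$. By Proposition \ref{prop quasianalytic}(iii), $x=0$. This proves (i). Since $\sigma(M)\subseteq F$, every finitely supported sequence belongs to $H_T(F)$, which proves (ii).

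\smallskip

If $\lambda\notin L$, then $\dist(\lambda,W_m)\geq\frac12\dist(\lambda,L)$ for all large $m$. By \eqref{eq bound resolvent}, the resolvents of the summands at $\lambda$ are uniformly bounded, so $\lambda\notin\sigma(T)$. Conversely, $F\subseteq\sigma(T)$ by (i), and $\bigcup_m\Lambda_m\subseteq\sigma(T)$ by \eqref{eq choice}. As $\sigma(T)$ is closed, $\sigma(T)=L$. The last assertion follows from Proposition \ref{prop criterion}.
\end{proof}

\section{Folds, injectivity and powers}\label{sec 4}

In this section we complete the proof of the Main Theorem and derive its consequences.

\begin{proof}[Proof of part {\rm (b)} of the Main Theorem]
Let $C_1$ and $C_2$ be disjoint non-degenerate continua in one component of $K$, with $f(C_1)=f(C_2)$. Choose a path $\gamma:[0,1]\to K$ with $\gamma(0)\in C_1$ and $\gamma(1)\in C_2$, and let $t_0$ be the least $t$ with $\gamma(t)\in C_2$. The sets
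$$
F=C_1\cup\gamma([0,t_0]),\qquad L=F\cup C_2
$$
are non-degenerate continua contained in $K$. Since $F$ meets $C_2$ in a single point, $F\neq L$. Since $f(C_2)=f(C_1)\subseteq f(F)$, we have $f(F)=f(L)$. Let $T$ be the operator given by Theorem \ref{thm realization}. Then $\sigma(T)=L\subseteq K$ and $f(T)$ has property $(C)$. The same theorem, applied to the function $z$, shows that $T$ does not have property $(C)$.
\end{proof}

Taking $K=U$, we obtain the exact class of functions for which the Problem has a positive answer.

\begin{corollary}\label{cor injective}
The following conditions are equivalent.
\begin{enumerate}
\item[\rm (i)] Property $(C)$ passes from $f(T)$ to $T$ for every Banach space operator $T$ with $\sigma(T)\subseteq U$.
\item[\rm (ii)] The same holds for every operator on a separable Hilbert space with spectrum in $U$.
\item[\rm (iii)] The function $f$ is injective on each component of $U$.
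\end{enumerate}
\end{corollary}

\begin{proof}
The components of $U$ are path connected, so it suffices to check that (iii) fails exactly when $f$ folds $U$. A fold clearly rules out (iii). Conversely, let $f(a)=f(b)$ for two distinct points of one component of $U$. By the open mapping theorem, we may move $a$ and $b$ slightly so that, in addition, $f'(a)f'(b)\neq0$. The local inverses of $f$ at $a$ and $b$ then map a small closed disc centered at $f(a)$ onto two disjoint non-degenerate continua with the same image.
\end{proof}

\begin{remark} We add three comments on the Main Theorem.
\begin{enumerate}
\item[(i)] If $K$ is compact, the operator in part (b) can be chosen with $\sigma(T)=K$. It suffices to add a normal direct summand with spectrum $K$, since a finite direct sum has property $(C)$ exactly when each summand does.
\item[(ii)] The function $z^2$ folds a set $K\subseteq\R$ if and only if $K$ contains an open interval around $0$. Thus, for operators with real spectrum, property $(C)$ passes from $T^2$ to $T$ whenever $\sigma(T)$ contains no such interval. Every compact subset of $\R$ which does contain one is the spectrum of a counterexample.
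\item[(iii)] For a completely arbitrary set $K\subseteq U$, Theorem \ref{thm cut} shows that a counterexample requires a continuum $L\subseteq K$ and a closed set $F\subsetneq L$ with $f(F)=f(L)$. Theorem \ref{thm realization} provides a counterexample if $F$ can be taken connected. We do not claim a characterization for sets on which these two conditions differ.
\end{enumerate}
\end{remark}

Example \ref{example shift} shows that property $(C)$ for all the powers $T^n$, $n\geq2$, does not force it for $T$. Our last result shows that the only constraint on the powers is the one given by (F3). We write $\N=\{1,2,\ldots\}$.

\begin{theorem}\label{thm powers}
For a set $A\subseteq\N$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm (i)] There is a Banach space operator $T$ such that
$$
A=\{n\in\N: T^n \text{ has property } (C)\}.
$$
\item[\rm (ii)] Every positive multiple of an element of $A$ belongs to $A$.
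\end{enumerate}
In this case, $T$ can be chosen on a separable Hilbert space, with $\sigma(T)=\overline{\D}$.
\end{theorem}

\begin{proof}
That (i) implies (ii) follows from (F3). Assume (ii). If $A=\N$, a normal operator with spectrum $\overline{\D}$ will do, so let $A\neq\N$.

For $m\in\N\setminus A$, let $O_m$ be the union of $m$ open discs centered at the points $\zeta/2$ with $\zeta^m=1$. Take the discs so small that their closures are disjoint and contained in $\D$, and that $\PR z^m>0$ on $O_m$. Then $F_m=\overline{\D}\setminus O_m$ is a non-degenerate continuum. We claim that
\begin{equation}\label{eq divides}
\{z^n:z\in F_m\}\neq\overline{\D}\quad\Longleftrightarrow\quad n\text{ divides }m.
\end{equation}
The left-hand side means that there is a point $z$ such that $\zeta z\in O_m$ for all $n$-th roots of unity $\zeta$. If $n$ divides $m$, then $z=1/2$ is such a point. Conversely, for such a point $z$, the sum $\sum_{\zeta^n=1}(\zeta z)^m$ has positive real part. Hence $\sum_{\zeta^n=1}\zeta^m\neq0$, and $n$ divides $m$.

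\smallskip

Let $T_m$ be the operator given by Theorem \ref{thm realization} for $F_m\subseteq\overline{\D}$ and $\varepsilon=1/m$, and put
$$
T=\bigoplus_{m\in\N\setminus A}T_m.
$$
Since $\sigma(T_m)=\overline{\D}$ and $\norm{T_m}\leq1+1/m$, we have $\sigma(T)=\overline{\D}$. Moreover, $T$ has no eigenvalues, so it has the SVEP.

Let $n\in A$. By (ii), $n$ divides no element of $\N\setminus A$. A non-zero vector $x=(x_m)$ has some component $x_m\neq0$, and then $\sigma_T(x)\supseteq\sigma_{T_m}(x_m)\supseteq F_m$. By (F3) and \eqref{eq divides}, $\sigma_{T^n}(x)=\overline{\D}$. So all spectral subspaces of $T^n$ are trivial, and $T^n$ has property $(C)$.

Finally, let $n\notin A$. By \eqref{eq divides} with $m=n$ and Theorem \ref{thm realization}, the operator $(T_n)^n$ does not have property $(C)$. Its spectral subspaces are the intersections of those of $T^n$ with the corresponding direct summand. Hence $T^n$ does not have property $(C)$.
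\end{proof}

\end{document}
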